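\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\menge}[2]{\left\{{#1}\ \big|\ {#2}\right\}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Minimising Skew Bisubmodular Functions\\ in Few Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much adaptivity is needed to minimise a submodular, bisubmodular or skew bisubmodular function of $n$ variables, with arbitrary real values, given by an oracle.
We show that, for every $r\le n$, a minimiser can be found deterministically in $r$ rounds with $2^{O(n\sqrt{\log(r+1)/r})}$ queries, and that subexponentially many queries suffice if and only if the number of rounds tends to infinity.
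For deterministic algorithms that use nothing but a convex extension, we show that this exponent is optimal up to a factor $O(\sqrt{\log(r+1)})$.
\end{abstract}

\section{Introduction}
Several important classes of discrete functions can be minimised with polynomially many queries to a value-giving oracle. This holds for {\em submodular} functions \cite{GLS,Lovasz} and for {\em bisubmodular} functions \cite{Qi}. Huber and Krokhin \cite{HK} proved it for {\em skew bisubmodular} functions, which arise in the classification of valued constraint satisfaction problems on three elements \cite{HKP}; see also \cite{FT,FTY}. In each case the function has a convex extension, and one can minimise this extension by cutting planes. The method is sequential, as each point at which the extension is evaluated depends on all earlier answers.

It is natural to ask how much of this adaptivity is necessary. Suppose that the queries are submitted in {\em rounds}. One round suffices if all points are queried. At the other extreme, submodular functions can be minimised with polynomially many queries in $O(n\log n)$ rounds \cite{Jiang}, see also \cite{EneNguyen}. Following \cite{BS,CCK}, it was shown in \cite{CGJS22} that polynomially many queries require $\Omega(n/\log n)$ rounds. Even with $2^{n^{1-\delta}}$ queries, for a fixed $\delta>0$, one needs $n^{\Omega(1)}$ rounds \cite{CCK}. Algorithms with fewer than $n$ rounds are known for integer-valued functions of small range \cite{CGJS23}. For arbitrary values we are not aware of any earlier algorithm with $o(n)$ rounds and $2^{o(n)}$ queries, even in the submodular case.

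In this paper we give such algorithms for all three classes. For every $\eps>0$, a constant number of rounds suffices with $O(2^{\eps n})$ queries, and for $0<\delta<1/2$, $O(n^{2\delta}\log n)$ rounds suffice with $O(2^{n^{1-\delta}})$ queries. In each round we evaluate the convex extension on a weak net for the set of remaining candidates. We also prove that convexity alone cannot give a substantially better deterministic algorithm.

These results fall short of determining the trade-off for skew bisubmodular functions themselves. With $r$ rounds, the exponent of the number of queries remains between about $n/r$ and about $n/\sqrt r$. We also obtain no better algorithm for polynomially many queries. Only queries and rounds are counted; the computation between two rounds is not efficient.

Weak nets for convex sets were constructed in \cite{ABFK}, but the bound given there is far too large for our purpose. Our construction counts the possible sums of a few sample points, in the spirit of \cite{CrootSisask}. Discarding the candidates about which a sample allows an inference is a technique known from active learning \cite{KLMZ}. Our lower bound for convex functions follows the ideas of Matou\v{s}ek's lower bound for weak nets \cite{Matousek} and of Nemirovski's for parallel convex optimisation \cite{Nemirovski}. Our lower bound for skew bisubmodular functions is only an adaptation of the construction in \cite{CGJS22}.

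\subsection{Notation and Definitions}
Fix $\al\in(0,1]$ and let $D:=\{-\al,0,1\}$. We write $[n]:=\{1,\dots,n\}$. The symbol $\log$ denotes the binary logarithm and $\|\cdot\|$ the Euclidean norm.

The set $D$ is partially ordered by $0\prec 1$ and $0\prec-\al$. On comparable elements, $\wedge_0$ returns the smaller one, and both $\vee_0$ and $\vee_1$ return the larger one. On the incomparable pair $\{-\al,1\}$, the operations $\wedge_0$ and $\vee_0$ return $0$, and $\vee_1$ returns $1$. The order and the operations extend to $D^n$ component-wise.

\begin{definition}[\cite{HKP}]
A function $f:D^n\to\RR$ is {\em $\al$-bisubmodular} if all ${\bf a},{\bf b}\in D^n$ satisfy
\begin{equation}\label{eq:alpha}
f({\bf a}\wedge_0{\bf b})+\al f({\bf a}\vee_0{\bf b})+(1-\al)f({\bf a}\vee_1{\bf b})\le f({\bf a})+f({\bf b}).
\end{equation}
\end{definition}

The case $\al=1$ is bisubmodularity, and on $\{0,1\}^n$ the inequality is submodularity. We use the following result.

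\begin{proposition}[Huber and Krokhin \cite{HK}]\label{prop:HK}
For every ${\bf x}\in[-\al,1]^n$, exactly one probability distribution $\la_{\bf x}$ on $D^n$ has mean ${\bf x}$ and is supported by a chain. If $f$ is $\al$-bisubmodular, then its {\em Lov\'asz extension} $f^L({\bf x}):=\sum_{{\bf a}\in D^n}\la_{\bf x}({\bf a})f({\bf a})$ is convex.
\end{proposition}

\begin{definition}
An {\em $r$-round algorithm} submits $r$ finite sets of queries, one after the other, and then gives its output. Each set may depend on the answers to the earlier sets only.
\end{definition}

\begin{definition}[Weak Net]
Let $S\subseteq\RR^n$ be finite and non-empty. A set $W\subseteq\RR^n$ is a {\em weak $\eps$-net} for $S$ if it meets every convex set $K$ with $|K\cap S|\ge\eps|S|$.
\end{definition}

\subsection{Results}
\begin{theorem}\label{thm:main}
Let $1\le r\le n$. There is a deterministic $r$-round algorithm that finds a minimiser of any $\al$-bisubmodular function $f:D^n\to\RR$ with at most
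$$192\,n^5\cdot 2^{10\,n\sqrt{\log(r+1)/r}}$$
queries. The same holds for submodular functions $f:\{0,1\}^n\to\RR$.
\end{theorem}
\begin{proof}
We use two facts, both proved in Section~\ref{sec:nets}. By Lemma~\ref{lem:minorant}, for every ${\bf x}\in[-\al,1]^n$ there is a set $C({\bf x})$ of $n+1$ points of $D^n$, independent of $f$, such that the values of $f$ on $C({\bf x})$ determine an affine function $l_{\bf x}$ with
\begin{equation}\label{eq:minorant}
l_{\bf x}({\bf a})\le f({\bf a})\ \mbox{ for all }{\bf a}\in D^n
\qquad\mbox{and}\qquad
l_{\bf x}({\bf x})\ge\min_{{\bf c}\in C({\bf x})}f({\bf c}).
\end{equation}
By Lemma~\ref{lem:net}, for all integers $\ell,N\ge1$, every non-empty $S\subseteq D^n$ has a weak $2^{-\ell}$-net $W\subseteq\conv(S)$ with
\begin{equation}\label{eq:size}
|W|\le 32\,n^2\ell N\cdot 2^{(\ell+1)N}(N+1)^{2n/N}.
\end{equation}

\noindent{\bf Algorithm:}
Let $\ell:=\lceil 2n/r\rceil$, $s:=\sqrt{r\log(r+1)}$, $N:=\lceil s\rceil$ and $S_0:=D^n$. In round $t$, provided that $S_{t-1}\ne\emptyset$, take a weak $2^{-\ell}$-net $W_t$ for $S_{t-1}$ as in \eqref{eq:size} and query $f$ on $C({\bf x})$ for all ${\bf x}\in W_t$. Let $m_t$ be the smallest value seen so far, and put
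$$K_t:=\menge{{\bf y}\in\RR^n}{l_{\bf x}({\bf y})<m_t\mbox{ for all }{\bf x}\in W_t},\qquad S_t:=S_{t-1}\cap K_t.$$
As soon as $S_t=\emptyset$, output a queried point of smallest value.

\noindent{\bf Correctness:}
The set $K_t$ is convex. By \eqref{eq:minorant} one has $l_{\bf x}({\bf x})\ge m_t$ for all ${\bf x}\in W_t$, so $K_t$ does not meet $W_t$. Hence $|S_t|<2^{-\ell}|S_{t-1}|$. As $2^{\ell r}\ge4^n>|S_0|$, the algorithm stops after at most $r$ rounds. Every ${\bf a}\in D^n$ is discarded in some round $t$, and then $f({\bf a})\ge l_{\bf x}({\bf a})\ge m_t$ for some ${\bf x}\in W_t$. So the output is a minimiser.

\noindent{\bf Number of queries:}
We have $\ell\le 3n/r$ and $\ell+1\le4n/r$. Since $1\le s\le r$, we also have $N\le 2s$ and $N\le r$. With $\Lambda:=ns/r=n\sqrt{\log(r+1)/r}$ this yields
$$(\ell+1)N\le 8\Lambda,\qquad \frac{2n\log(N+1)}{N}\le\frac{2n\log(r+1)}{s}=2\Lambda,\qquad \ell N\le3n.$$
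Thus $|W_t|\le96\,n^3\,2^{10\Lambda}$, and multiplying by $r(n+1)\le2n^2$ gives the bound.

For submodular functions, start from $S_0:=\{0,1\}^n$ and use the last statement of Lemma~\ref{lem:minorant}.
\end{proof}

The same algorithm works for every convex function $F:\RR^n\to\RR$ whose unique minimiser lies in $D^n$, if a query at ${\bf x}$ returns $F({\bf x})$ and a subgradient. Let $l_{\bf x}$ be the corresponding tangent at ${\bf x}$. When the minimiser is discarded, a value at most as large as the minimum has been seen, so the minimiser itself has been queried. In this generality the exponent is nearly optimal.

\begin{theorem}\label{thm:convex}
Let $1\le r\le n/200$. Suppose that a deterministic $r$-round algorithm, querying values and subgradients, finds the minimiser of every convex function on $\RR^n$ whose unique minimiser lies in $D^n$. Then on some input it makes more than $\frac1{16}e^{n/(128\sqrt r)}$ queries.
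\end{theorem}

For the discrete functions themselves we have a weaker bound, which also applies to randomised algorithms.

\begin{proposition}\label{prop:lower}
Suppose that a randomised $r$-round algorithm makes at most $Q$ queries and minimises every $\al$-bisubmodular function on $D^n$ with probability at least $\frac12$. Then $Q+1\ge2^{\lfloor n/(r+1)\rfloor-1}$. The same holds for submodular functions.
\end{proposition}

Both lower bounds are proved in Section~\ref{sec:lower}. Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} together give the following.

\begin{corollary}
Submodular functions and $\al$-bisubmodular functions can be minimised in $r(n)$ rounds with $2^{o(n)}$ queries if and only if $r(n)\to\infty$.
\end{corollary}

\section{Affine Minorants and Weak Nets}\label{sec:nets}

We first extract from Proposition~\ref{prop:HK} the form in which convexity is used.

\begin{lemma}\label{lem:minorant}
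For every ${\bf x}\in[-\al,1]^n$ there is a set $C({\bf x})\subseteq D^n$ of $n+1$ affinely independent points such that, for every $\al$-bisubmodular $f$, the affine function $l_{\bf x}$ that agrees with $f$ on $C({\bf x})$ satisfies \eqref{eq:minorant}. The same holds for submodular functions, with $[0,1]^n$ and $\{0,1\}^n$ in place of $[-\al,1]^n$ and $D^n$.
\end{lemma}
\begin{proof}
Extend the support of $\la_{\bf x}$ to a maximal chain $C({\bf x})$ in $D^n$. It has the form ${\bf 0}={\bf c}_0\prec\dots\prec{\bf c}_n$, where each step makes one new coordinate non-zero. So its elements are affinely independent.

By the uniqueness in Proposition~\ref{prop:HK}, a probability distribution on $C({\bf x})$ with mean ${\bf y}$ is equal to $\la_{\bf y}$. Hence $f^L=l_{\bf x}$ on the simplex $\conv(C({\bf x}))$. This simplex contains ${\bf x}$, which gives the second inequality in \eqref{eq:minorant}.

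For the first, let ${\bf y}$ be an interior point of the simplex and let ${\bf a}\in D^n$. For small $\beta>0$, the convexity of $f^L$ yields
$$(1-\beta)l_{\bf x}({\bf y})+\beta l_{\bf x}({\bf a})=f^L((1-\beta){\bf y}+\beta{\bf a})\le(1-\beta)l_{\bf x}({\bf y})+\beta f({\bf a}).$$
In the submodular case the same argument applies to the ordinary Lov\'asz extension, which is convex on $[0,1]^n$ by \cite{Lovasz}.
\end{proof}

\subsection{Deep Points}

\begin{definition}
Let $U\subseteq\RR^n$ be finite. A point ${\bf x}\in\RR^n$ is {\em $\delta$-deep} in $U$ if every closed half-space containing ${\bf x}$ contains at least $\delta|U|$ points of $U$.
\end{definition}

The next lemma says that, in a subset of $D^n$, fairly deep points arise as means of very few random elements.

\begin{lemma}\label{lem:deep}
Let $U\subseteq D^n$ be non-empty, let $N\ge1$ be an integer and let
\begin{equation}\label{eq:delta}
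\delta:=\frac{1}{2N(N+1)^{2n/N}}.
\end{equation}
Then at least half of the tuples in $U^N$ have a non-empty subtuple whose mean is $\delta$-deep in $U$.
\end{lemma}
\begin{proof}
Call a tuple of elements of $U$ {\em bad} if it has no such subtuple. Subtuples of bad tuples are bad. Let $b_k$ be the maximum, over all ${\bf y}\in\RR^n$, of the number of bad $k$-tuples with sum ${\bf y}$. Then $b_0=1$. We claim that, for $k\ge1$,
\begin{equation}\label{eq:rec}
b_k\le k\,\delta|U|\,b_{k-1}.
\end{equation}
Suppose that some bad $k$-tuple has sum ${\bf y}$. Then ${\bf y}/k$ is not $\delta$-deep, so it lies in a closed half-space $H$ with $|H\cap U|<\delta|U|$. As the complement of $H$ is convex, {\em every} $k$-tuple with sum ${\bf y}$ has an entry in $H$. A bad $k$-tuple with sum ${\bf y}$ is therefore determined by a position in $[k]$, an entry ${\bf a}\in H\cap U$ at this position, and a bad $(k-1)$-tuple with sum ${\bf y}-{\bf a}$. This proves \eqref{eq:rec}, and so $b_N\le(N\delta|U|)^N$.

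Each coordinate of a sum of $N$ elements of $D^n$ has the form $i-\al j$ with $i,j\in\{0,\dots,N\}$. So there are at most $(N+1)^{2n}$ such sums, and the number of bad $N$-tuples is at most
$$(N+1)^{2n}(N\delta|U|)^N\stackrel{\eqref{eq:delta}}{=}2^{-N}|U|^N.$$
\end{proof}

\subsection{Existence of Small Weak Nets}

\begin{lemma}\label{lem:net}
For all integers $\ell,N\ge1$, every non-empty $S\subseteq D^n$ has a weak $2^{-\ell}$-net $W\subseteq\conv(S)$ satisfying \eqref{eq:size}.
\end{lemma}
\begin{proof}
Let $\delta$ be as in \eqref{eq:delta} and let $m:=\lceil\ell/\delta\rceil\le2\ell/\delta$.

\noindent{\bf Construction:}
Let $\mathcal F$ consist of all sets $U=S\setminus(H_1\cup\dots\cup H_m)$ with $|U|\ge2^{-\ell}|S|$, where $H_1,\dots,H_m$ are closed half-spaces. These may be disjoint from $S$, so removing fewer than $m$ half-spaces is included. Closed half-spaces in $\RR^n$ have VC-dimension $n+1$. By Sauer's lemma \cite{Sauer}, they cut out at most
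$$\sum_{i=0}^{n+1}\binom{|S|}{i}\le(3^n+1)^{n+1}\le e^{3n^2}$$
different subsets of $S$. Hence $|\mathcal F|\le e^{3n^2m}$.

Draw $M:=4n^2m\cdot2^{\ell N+1}$ tuples from $S^N$, independently and uniformly, and let $W$ be the set of the means of all their non-empty subtuples. Then
$$|W|\le2^NM=8n^2m\cdot 2^{(\ell+1)N},$$
which gives \eqref{eq:size}.

Let $U\in\mathcal F$. A random tuple lies in $U^N$ with probability at least $2^{-\ell N}$. By Lemma~\ref{lem:deep}, it therefore contributes a point that is $\delta$-deep in $U$ with probability at least $2^{-\ell N-1}$. The probability that $W$ contains no such point is at most $e^{-4n^2m}<1/|\mathcal F|$. So we can fix $W$ in such a way that it contains a $\delta$-deep point of every $U\in\mathcal F$.

\noindent{\bf Net property:}
Assume that $K$ is convex, $|K\cap S|\ge2^{-\ell}|S|$ and $K\cap W=\emptyset$. We construct sets $S=U_0\supseteq\dots\supseteq U_m\supseteq K\cap S$, each obtained from its predecessor by removing a closed half-space.

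Given $U_i$ with $i<m$, we have $U_i\in\mathcal F$, so some ${\bf x}\in W$ is $\delta$-deep in $U_i$. As ${\bf x}$ lies outside the polytope $\conv(K\cap S)$, there is a closed half-space $H$ that contains ${\bf x}$ and is disjoint from $K\cap S$. Let $U_{i+1}:=U_i\setminus H$. Then $|U_{i+1}|\le(1-\delta)|U_i|$, and we arrive at the contradiction
$$|K\cap S|\le|U_m|\le(1-\delta)^m|S|\le e^{-\ell}|S|<2^{-\ell}|S|.$$
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Convex Functions}
The vertices of $[-\al,1]^n$ belong to $D^n$. After an affine change of coordinates, it therefore suffices to consider functions whose unique minimiser lies in $\{-1,1\}^n$. We measure a non-empty set $U\subseteq\{-1,1\}^n$ of candidates by
\begin{equation}\label{eq:psi}
\Psi(U):=\max_{{\bf x}\in\RR^n}\left[\ln\Big(2^{-n}\sum_{{\bf z}\in U}e^{{\bf x}\cdot{\bf z}}\Big)-\|{\bf x}\|^2\right].
\end{equation}
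As $\cosh t\le e^{t^2/2}$, the expression in square brackets is at most $-\|{\bf x}\|^2/2$. In particular, the maximum is attained and $\Psi(\{-1,1\}^n)=0$. If $|U|=1$, then $\Psi(U)=n/4-n\ln2<-n/32$.

\begin{lemma}\label{lem:avoid}
Let $\Psi(U)\ge-n/32$, let $0<\kappa\le n/64$, and let $P\subseteq\RR^n$ satisfy $|P|\le\frac1{16}e^{\kappa/2}$. Then there is a non-empty $U'\subseteq U$ with $\conv(U')\cap P=\emptyset$ and
$$\Psi(U')\ge\Psi(U)-\ln8-32\kappa^2/n.$$
\end{lemma}
\begin{proof}
Let ${\bf x}$ attain the maximum in \eqref{eq:psi} and let ${\bf c}:=2{\bf x}$. Then $\|{\bf x}\|^2/2\le n/32$, so $\|{\bf c}\|\le\sqrt n/2$ and
\begin{equation}\label{eq:far}
\|{\bf z}-{\bf c}\|\ge\sqrt n/2\quad\mbox{for all }{\bf z}\in U.
\end{equation}
Let $\mu$ be the probability distribution on $U$ with $\mu({\bf z})$ proportional to $e^{{\bf x}\cdot{\bf z}}$. Using the same ${\bf x}$ for a non-empty $U'\subseteq U$ gives
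\begin{equation}\label{eq:sub}
\Psi(U')\ge\Psi(U)+\ln\mu(U').
\end{equation}
For every ${\bf w}\in\RR^n$, comparing ${\bf x}+{\bf w}$ with the maximiser ${\bf x}$ gives
$$\ln\sum_{{\bf z}\in U}\mu({\bf z})e^{{\bf w}\cdot{\bf z}}\le\|{\bf x}+{\bf w}\|^2-\|{\bf x}\|^2={\bf w}\cdot{\bf c}+\|{\bf w}\|^2.$$
Let $\rho:=2\sqrt\kappa$. For a unit vector ${\bf u}$, Markov's inequality with ${\bf w}=\rho{\bf u}/2$ yields
\begin{equation}\label{eq:cap}
\mu\big(\menge{{\bf z}}{{\bf u}\cdot({\bf z}-{\bf c})\ge\rho}\big)\le e^{-\rho^2/4}=e^{-\kappa}.
\end{equation}
Let $p:=\frac14e^{-32\kappa^2/n}$. Since $32\kappa^2/n\le\kappa/2$, we have $|P|e^{-\kappa}\le p/4$. Call ${\bf y}\in P$ {\em near} if $\|{\bf y}-{\bf c}\|\le\rho$, and {\em far} otherwise.

\noindent{\bf Near points:}
Let ${\bf g}$ be a standard Gaussian vector in $\RR^n$, let $\tau:=2\sqrt2\,\kappa$ and let $H:=\menge{{\bf y}}{{\bf g}\cdot({\bf y}-{\bf c})\ge\tau}$. For $t\ge0$, a standard Gaussian variable exceeds $t$ with probability between $\frac14e^{-t^2}$ and $e^{-t^2/2}$. (For the lower estimate, use $(t+q)^2\le2t^2+2q^2$ and integrate over $q\ge0$.) So each near point lies in $H$ with probability at most $e^{-\tau^2/(2\rho^2)}=e^{-\kappa}$. By \eqref{eq:far}, each ${\bf z}\in U$ lies in $H$ with probability at least $\frac14e^{-4\tau^2/n}=p$.

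The random variable that equals $\mu(H)$ if $H$ contains no near point, and $0$ otherwise, thus has expectation at least $3p/4$. Fix ${\bf g}$ such that $\mu(H)\ge3p/4$ and $H$ contains no near point.

\noindent{\bf Far points:}
For a far point ${\bf y}$, let $H_{\bf y}$ be the half-space in \eqref{eq:cap} with ${\bf u}=({\bf y}-{\bf c})/\|{\bf y}-{\bf c}\|$. It contains ${\bf y}$. The set $K:=H\setminus\bigcup_{{\bf y}\ {\rm far}}H_{\bf y}$ is convex and disjoint from $P$, and $\mu(K)\ge3p/4-p/4=p/2$. By \eqref{eq:sub}, the set $U':=U\cap K$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $\kappa:=n/(64\sqrt r)$ and assume that the algorithm never makes more than $\frac1{16}e^{\kappa/2}$ queries. We have
$$r\left(\ln8+\frac{32\kappa^2}{n}\right)\le\frac{n\ln 8}{200}+\frac{n}{128}<\frac n{32},$$
so Lemma~\ref{lem:avoid} can be applied $r$ times in succession, starting from $U_0:=\{-1,1\}^n$, and the final set has at least two elements.

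Let $F_0:=0$. When the algorithm submits the set $P_t$ in round $t$, use Lemma~\ref{lem:avoid} to choose $U_t\subseteq U_{t-1}$ with $\conv(U_t)\cap P_t=\emptyset$. Let $d_t({\bf y})$ be the distance from ${\bf y}$ to $\conv(U_t)$, and answer according to the convex function
$$F_t:=\max\{F_{t-1},\ \eps_td_t\}.$$
Here $\eps_t>0$ is so small that $\eps_td_t<F_{t-1}$ on $P_1\cup\dots\cup P_{t-1}$. This is possible because $F_{t-1}\ge\eps_jd_j>0$ on $P_j$ for all $j<t$. By continuity, $F_t=F_{t-1}$ in a neighbourhood of every earlier query, so all earlier values and subgradients remain correct.

The function $F_r$ vanishes on $U_r$ and is positive at all queries. For ${\bf z}\in U_r$ and small $\eps>0$, the convex function ${\bf y}\mapsto\max\{F_r({\bf y}),\eps\|{\bf y}-{\bf z}\|\}$ is consistent with all answers and has the unique minimiser ${\bf z}$. As $|U_r|\ge2$, the algorithm fails on one of these functions.
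\end{proof}

\subsection{Skew Bisubmodular Functions}
We identify $\{0,1\}$-vectors with sets. The following lemma is a variant of the building block of \cite{CGJS22}. It hides a submodular function $g$ from every query that does not contain the correct key $R$.

\begin{lemma}\label{lem:lock}
Let $A,B\subseteq[n]$ be disjoint, let $R\subseteq A$, let $M>0$ and let $g:2^B\to[0,M]$ be submodular. For $X\subseteq A\cup B$, let $u(X)$ and $v(X)$ be the indicators of $R\not\subseteq X$ and of $X\cap A\not\subseteq R$, respectively. Define
$$G(u,v,T):=(1-u)(1-v)g(T)+Mu\,(1+|T|)+Mv\,(1+|B\setminus T|).$$
Then $h(X):=G(u(X),v(X),X\cap B)$ is submodular and takes its values in $[0,(n+2)M]$. If $X\cap A=R$, then $h(X)=g(X\cap B)$. Otherwise $h(X)$ is positive and does not depend on $g$.
\end{lemma}
\begin{proof}
Only submodularity needs an argument. Regard $G$ as a function of the Boolean variables $1-u$, $v$ and the indicators of the elements of $T$, and consider its mixed second differences. For two elements of $B$, and for the pair $1-u$, $v$, only the first summand contributes, and its contribution is non-positive. For an element of $B$ together with $1-u$ or $v$, the first summand contributes at most $M$ and the others contribute $-M$. So $G$ is submodular in these variables. It is also non-decreasing in $u$ and in $v$, as $g\le M$.

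Let $X,Y\subseteq A\cup B$. Denote by $u^-\le u^+$ the two numbers $u(X),u(Y)$ and by $v^-\le v^+$ the two numbers $v(X),v(Y)$. Then
$$u(X\cap Y)=u^+,\quad v(X\cap Y)\le v^-,\quad u(X\cup Y)\le u^-,\quad v(X\cup Y)=v^+,$$
and so
\begin{align*}
h(X\cap Y)+h(X\cup Y)&\le G(u^+,v^-,X\cap Y\cap B)+G(u^-,v^+,(X\cup Y)\cap B)\\
&\le h(X)+h(Y).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Partition $[n]$ into sets $A_1,\dots,A_{r+1}$, each of size at least $b:=\lfloor n/(r+1)\rfloor$. Choose $R_t\subseteq A_t$ independently and uniformly at random, and let $M_t:=(n+2)^{r+1-t}$.

\noindent{\bf Construction:}
Let $h_{r+2}:=0$ on the empty ground set. For $t=r+1,\dots,1$, let $h_t$ be the function given by Lemma~\ref{lem:lock} for $A=A_t$, $B=A_{t+1}\cup\dots\cup A_{r+1}$, $R=R_t$, $M=M_t$ and $g=h_{t+1}$. Then $h_1:2^{[n]}\to[0,M_0]$ is submodular, with the unique minimiser $R_1\cup\dots\cup R_{r+1}$.

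For ${\bf a}\in D^n$, let ${\bf a}^+$ and ${\bf a}^-$ be its sets of positive and of negative coordinates, and define
$$f({\bf a}):=h_1({\bf a}^+)+M_0|{\bf a}^-|.$$
This function extends $h_1$ and has the same unique minimiser. To verify \eqref{eq:alpha}, let $Z$ be the set of coordinates in which ${\bf a}$ and ${\bf b}$ are incomparable. The sets of positive coordinates of ${\bf a}\wedge_0{\bf b}$, ${\bf a}\vee_1{\bf b}$ and ${\bf a}\vee_0{\bf b}$ are ${\bf a}^+\cap{\bf b}^+$, ${\bf a}^+\cup{\bf b}^+$ and $({\bf a}^+\cup{\bf b}^+)\setminus Z$. So the first summand of $f$ contributes at most $h_1({\bf a}^+)+h_1({\bf b}^+)+M_0|Z|$ to the left-hand side of \eqref{eq:alpha}. The second contributes exactly $M_0(|{\bf a}^-|+|{\bf b}^-|-|Z|)$. Hence $f$ is $\al$-bisubmodular.

\noindent{\bf Probability of success:}
Fix the random choices of the algorithm. Consider a simulated run in which the queries of round $t$ are answered with $h_{t+1}$ replaced by $0$, and which is stopped if it tries to exceed $Q$ queries. Count the output as a single query of round $r+1$. In this run, the queries of round $t$ depend on $R_1,\dots,R_{t-1}$ only. Call such a query ${\bf a}$ a {\em hit} if ${\bf a}^+\cap A_t=R_t$. The expected number of hits is at most $(Q+1)2^{-b}$.

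If there is no hit, then all simulated answers are correct by Lemma~\ref{lem:lock}. In that case the true run coincides with the simulated one, and its output is not the minimiser. Thus $(Q+1)2^{-b}\ge\frac12$. The same argument applies to the submodular function $h_1$.
\end{proof}

\end{document}
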